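\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sm}{sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Img}{Im}
\def\ang#1#2{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[Boundary value problems at singular parameters]
{Boundary value problems on Riemannian symmetric spaces at singular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any boundary of a Riemannian symmetric space of the noncompact type, we
construct a finite system of differential equations that characterizes the
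image of the Poisson transform whenever this transform is injective. This
removes the gap condition from a theorem of Oshima and Shimeno and weakens
their bijectivity assumption. We also show that, under bijectivity on the
trivial line bundle, two sided ideals of the enveloping algebra always suffice
for split groups, but not for $SU(2,2)$.
\end{abstract}
\maketitle

\section{Introduction}
Every harmonic function on the unit disk is the Poisson integral of a
hyperfunction on the circle. Helgason conjectured, and Kashiwara
{\em et al.}~\cite{K} proved, the analogous statement for the joint
eigenfunctions of the invariant differential operators on a Riemannian
symmetric space $G/K$ of the noncompact type. The circle is replaced by $G/P$,
where $P$ is a minimal parabolic subgroup. The Poisson transform
$\mathcal P_\lambda$ is a bijection onto the eigenspace exactly when a certain
product $e(\lambda)$ of reciprocal Gamma functions is not zero.
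Shimeno~\cite{S1} treated line bundles over Hermitian symmetric spaces.

Poisson integrals over a smaller boundary $G/P_\Xi$ satisfy additional
equations. For the Shilov boundary of a bounded symmetric domain these go back
to Hua~\cite{Hua}. Characterizations of the image were obtained by Johnson and
Kor\'anyi~\cite{JK} and Berline and Vergne~\cite{BV} in the harmonic case, and
by Shimeno~\cite{S2} and Koufany and Zhang~\cite{KZ1} for generic parameters.
For line bundles see \cite{Bo,KZ2}. Johnson~\cite{J} treated all boundaries in
the harmonic case.

The most general result known to us is due to Oshima and
Shimeno~\cite[Theorem~3.2]{OS}. The transform $\mathcal P_{\Xi,\mu}$ from
$G/P_\Xi$ is a restriction of $\mathcal P_\nu$, where $\nu=\mu+\rho(\Xi)$. They
show that its image is cut out of the eigenspace by a two sided ideal of
$U(\mathfrak g)$, under two assumptions. The first is that $\mathcal P_\nu$ is
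bijective. The second, the gap condition, is that the ideal accounts for the
difference between two generalized Verma modules. Such ideals are constructed
in \cite{O,OO}, but they need not exist when the infinitesimal character is
singular. For the trivial line bundle, \cite[Theorem~2.4]{OS} also describes
the annihilator of the image at every parameter. That description consists of a
linear condition in each of infinitely many $K$-types and gives no finite set
of generators.

In this paper we drop the second assumption and replace the first by the
injectivity of $\mathcal P_{\Xi,\mu}$ itself (Theorem~\ref{thm:main}). This
covers all the groups, boundaries and line bundles of \cite[Theorem~3.2]{OS}.
Injectivity is also necessary if the equations are to depend polynomially on
$\mu$ (Proposition~\ref{prop:family}). Without any assumption we still
parametrize the image by the solutions of a vector valued system.

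When $e(\nu)\ne0$ the equations become simpler (Theorem~\ref{thm:hua}). If
moreover no root in $\Xi$ is half of a root, one vector valued operator for
each root in $\Xi$ is enough. It is built from a polynomial that depends only
on a root system. For split $G$ and $e(\nu)\ne0$ we recover the conclusion of
Oshima and Shimeno itself, without the gap condition
(Theorem~\ref{thm:split}). For other groups new operators are unavoidable: for
$SU(2,2)$ we find a parameter at which $\mathcal P_\nu$ is bijective and no two
sided ideal characterizes the image (Theorem~\ref{thm:su22}).

Our operators usually have higher order than those of \cite{OS} where both
apply. When $e(\nu)=0$, one of them is given by a finite system of linear
equations and not by a formula.

The method is to move the parameter into the range of \cite{OS} by tensoring
with a finite dimensional representation, as in the translation principle of
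Jantzen and Zuckerman. Vogan and Wallach~\cite{VW} shifted the parameter of
intertwining operators in this way, and Vretare~\cite{V} obtained recurrence
formulas for spherical functions, whose leading coefficient we use. Vector
valued Poisson transforms are studied in \cite{Ol,Y}. What we need in addition
is a shift operator that degenerates only at zeros of $e$. We obtain it from
equivariant Schubert classes.

In \S2 we recall the facts on Poisson transforms and finite dimensional
representations that will be used.

In \S3 we construct the shift operators and prove the characterizations.

In \S4 we work out the cases $G=SU(2,2)$ and $G=SL(n,\mathbb R)$.

\section{Poisson transforms and spherical representations}
Apart from two short lemmas, the material of this section is known. We refer to
\cite[\S2, \S3]{OS} and to \cite{He,K,KR,S1}.

Let $G=KAN$ be an Iwasawa decomposition of a connected real semisimple Lie
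group, $\mathfrak g=\mathfrak k+\mathfrak p$ the Cartan decomposition and
$P=MAN$ the minimal parabolic subgroup. The center of $G$ may be infinite.
Integrals over subgroups of $K$ are taken modulo the center and have total mass
one. Let $\Sigma\supset\Sigma^+\supset\Psi$ be the sets of roots, positive roots
and simple roots of $\mathfrak a=\operatorname{Lie}A$. We write $m_\alpha$ for
the multiplicities, $W$ for the Weyl group and
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. Put
\[
 \lambda_\beta=\frac{2\ang\lambda\beta}{\ang\beta\beta},\qquad
 (t)_n=t(t+1)\cdots(t+n-1),\qquad \mathbb N=\{0,1,2,\dots\}.
\]
The complex enveloping algebra $U(\mathfrak g)$ acts on functions on $G$ by left
invariant differential operators.

We fix a character $\chi$ of $K$ and attach to it a reduced root system $R$
with Weyl group $W$. There are two cases.
\begin{itemize}
\item[(I)] $\chi$ is trivial. We put
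 $R=\{2\alpha\,;\,\alpha\in\Sigma,\ \frac\alpha2\notin\Sigma\}$.
\item[(II)] $G$ is simple of Hermitian type and $\chi=\chi_\ell$ is non-trivial,
 with $\ell$ normalized as in \cite{OS,S1}. Then $\Sigma^+$ consists of
 $e_i\pm e_j$ $(i<j)$, $2e_i$ and possibly $e_i$. We put
 $R=\{\pm2e_i\pm2e_j\ (i<j),\ \pm2e_i\}$.
\end{itemize}
For $\beta=2e_i$ in case (II) define
\[
 \Gamma_\beta(t)=
 \Gamma\bigl(\tfrac t2+\tfrac{m_{e_i}}4+\tfrac{1+\ell}2\bigr)
 \Gamma\bigl(\tfrac t2+\tfrac{m_{e_i}}4+\tfrac{1-\ell}2\bigr).
\]
For every other $\beta=2\alpha\in R^+$, in either case, define
\[
 \Gamma_\beta(t)=
 \begin{cases}
  \Gamma\bigl(t+\tfrac{m_\alpha}2\bigr)&\text{if }m_{2\alpha}=0,\\
  \Gamma\bigl(\tfrac t2+\tfrac{m_\alpha}4+\tfrac12\bigr)
  \Gamma\bigl(\tfrac t2+\tfrac{m_\alpha}4+\tfrac{m_{2\alpha}}2\bigr)
  &\text{if }m_{2\alpha}>0.
 \end{cases}
\]
Harish-Chandra's $c$-function is then given by
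\begin{equation}\label{eq:c}
 c(\lambda)=C\exp L(\lambda)\cdot e(\lambda)
 \prod_{\beta\in R^+}\Gamma(\lambda_\beta),\qquad
 e(\lambda)=\prod_{\beta\in R^+}\Gamma_\beta(\lambda_\beta)^{-1},
\end{equation}
with a constant $C\ne0$ and a linear form $L$. By the duplication formula this
$e$ has the same zeros as the one in \cite{OS}.

For $\lambda\in\mathfrak a_{\mathbb C}^*$ let $\mathcal B_\lambda$ be the space
of hyperfunctions on $G$ with
$f(gman)=\chi(m)^{-1}a^{\lambda-\rho}f(g)$. With
$\psi_\lambda(nak)=a^{\lambda+\rho}\chi(k)^{-1}$, the Poisson transform is
\[
 \mathcal P_\lambda f(g)=\int_Kf(gk)\chi(k)\,dk
 =\int_Kf(k)\psi_\lambda(k^{-1}g)\,dk .
\]
Put $\gamma(D)(\lambda)=(D\psi_\lambda)(1)$ for $D\in U(\mathfrak g)$. Let
$\mathbb D$ be the algebra of operators induced by $U(\mathfrak g)^K$ on the
functions with $u(gk)=\chi(k)^{-1}u(g)$. Then $\gamma$ identifies $\mathbb D$
with the algebra of $W$-invariant polynomials on $\mathfrak a_{\mathbb C}^*$.
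Let $J_\lambda$ be the left ideal generated by $X+\chi(X)$ for
$X\in\mathfrak k$ and $D-\gamma(D)(\lambda)$ for $D\in U(\mathfrak g)^K$. Its
kernel $\mathcal E_\lambda$ in $C^\infty(G)$ consists of real analytic functions
and contains $\Img\mathcal P_\lambda$. By $K$-types we mean those of the left
action twisted by $\chi^{-1}$, which is trivial on the center of $G$.

There is exactly one $Z_\lambda\in\mathcal E_\lambda$ with
$Z_\lambda(kg)=\chi(k)^{-1}Z_\lambda(g)$ and $Z_\lambda(1)=1$. If
$\operatorname{Re}\lambda_\alpha$ is large for all $\alpha\in\Sigma^+$, then
\begin{equation}\label{eq:limit}
 a^{\rho-\lambda}Z_\lambda(a)\to c(\lambda)
\end{equation}
as $a\to\infty$ along a ray in the open positive chamber.

\begin{thm}[\cite{K,S1}]\label{thm:K}
If $\operatorname{Re}\lambda_\alpha>0$ for all $\alpha\in\Sigma^+$ and
$e(\lambda)\ne0$, then $\mathcal P_\lambda:\mathcal B_\lambda\to
\mathcal E_\lambda$ is bijective. In case {\rm(I)} it is bijective if and only
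if $e(\lambda)\neq0$.
\end{thm}

Let $\mathcal H$ be the space of harmonic polynomials on
$\mathfrak p_{\mathbb C}$. By \cite{KR}, $\mathcal H$ is isomorphic to the space
of $K$-finite functions on $K/M$, it restricts injectively to the nilpotent
cone, and
\begin{equation}\label{eq:KR}
 U(\mathfrak g)=\sm(\mathcal H)\oplus J_\lambda .
\end{equation}

Let $\Xi\subset\Psi$ and let $P_\Xi=M_\Xi A_\Xi N_\Xi$ be the corresponding
parabolic subgroup. Put $K_\Xi=K\cap P_\Xi$. For $\alpha\in\Psi$ let $G_\alpha$
be the analytic subgroup generated by the root spaces of $\pm\alpha$, and put
$K_\alpha=K\cap G_\alpha$. As in \cite{OS} we assume that $\chi$ is trivial on
$K_\alpha$ for $\alpha\in\Xi$. In case (II) this means that $\Xi$ consists of
roots $e_i-e_{i+1}$. Let $\rho(\Xi)$ be the orthogonal projection of $\rho$ to
the span of $\Xi$. For $\mu\in\mathfrak a_{\mathbb C}^*$ orthogonal to $\Xi$ we
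always write
\[
 \nu=\mu+\rho(\Xi).
\]
The degenerate series $\mathcal B_{\Xi,\mu}$ consists of the
$f\in\mathcal B_\nu$ that are right $G_\alpha$-invariant for all
$\alpha\in\Xi$. It is equivalent to require that $f|_K$ be right
$K_\alpha$-invariant for these $\alpha$. The map $f\mapsto\chi f|_K$ identifies
$\mathcal B_{\Xi,\mu}$ with the hyperfunctions on $K/K_\Xi$. The restriction of
$\mathcal P_\nu$ to this space is
\begin{equation}\label{eq:PXi}
 \mathcal P_{\Xi,\mu}f(g)=\int_Kf(k)\psi_{\mu-\rho(\Xi)}(k^{-1}g)\,dk .
\end{equation}

The elements of $\mathcal B_{\Xi,\mu}$ transform on the right by a character
$\tau$ of $P_\Xi$. Let $J_\Xi(\mu)$ and $J_0(\mu)$ be the left ideals generated
by $X-\tau(X)$ for $X$ in $\operatorname{Lie}P_\Xi$ and $\operatorname{Lie}P$,
respectively. Then $J_\Xi(\mu)$ is the set of all operators killing
$\mathcal B_{\Xi,\mu}$. The largest two sided ideal $\Ann_\Xi(\mu)$ contained in
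it is the annihilator of the generalized Verma module
$U(\mathfrak g)/J_\Xi(\mu)$. The equations defined by a two sided ideal can be
written in terms of the left regular representation, which commutes with
$\mathcal P_\nu$. Hence $\Ann_\Xi(\mu)$ kills $\Img\mathcal P_{\Xi,\mu}$, and it
is the largest two sided ideal doing so when $\mathcal P_{\Xi,\mu}$ is
injective.

\begin{thm}[{\cite[Theorem~3.2]{OS}}]\label{thm:OS}
Suppose that $\mathcal P_\nu$ is bijective and that a two sided ideal $I$
satisfies
\begin{equation}\label{eq:gap}
 J_\Xi(\mu)=I+J_0(\mu).
\end{equation}
Then $\Img\mathcal P_{\Xi,\mu}=\{u\in\mathcal E_\nu\,;\,Iu=0\}$.
\end{thm}

Put $L^+=\{\Lambda\in\mathfrak a^*\,;\,\Lambda_\alpha\in2\mathbb N\text{ for all }
\alpha\in\Sigma^+\}$. We call a pair $(\Lambda,I)$ {\em admissible} for
$(\Xi,\mu)$ if $\Lambda\in L^+$ is orthogonal to $\Xi$, $e(\nu+\Lambda)\ne0$,
and the hypotheses of Theorem~\ref{thm:OS} hold for $\mu+\Lambda$ and $I$.

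{\em Admissible pairs exist for every $\mu$.} Indeed, fix $\Lambda_0\in L^+$
orthogonal to $\Xi$ and to no other simple root, and let $\Lambda=j\Lambda_0$
with $j$ large. Then Theorem~\ref{thm:K} applies to $\nu+\Lambda$. The
infinitesimal character of the generalized Verma module at $\mu+\Lambda$ is
dominant and regular, so $I=\Ann_\Xi(\mu+\Lambda)$ satisfies the gap condition
by \cite[Theorem~3.12]{OO}; see \cite[\S3.1]{OS}. Ideals with explicit
generators that satisfy it are given by the minimal polynomials of \cite{O,OO};
see \cite[\S3.2]{OS}.

By the Cartan--Helgason theorem \cite[Ch.~V, Theorem~4.1]{He}, each
$\Lambda\in L^+$ is the highest weight of an irreducible finite dimensional
representation $F$ of $G$ with a one dimensional space of $K$-fixed vectors. The
weight space of $\Lambda$ is spanned by an $MN$-fixed vector $v$. The vector
$v_K=\int_Kkv\,dk$ has a non-zero component of weight $\Lambda$. Let
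$v^*\in F^*$ be $K$-fixed with $\ang{v^*}v=1$, and put
\[
 \phi(g)=gv,\qquad \Phi(g)=gv_K .
\]
We write $\Phi_\Lambda$ when $\Lambda$ has to be specified.

\begin{lem}\label{lem:phi}
{\rm i)} The map $f\mapsto f\phi$ is a bijection of $\mathcal B_\lambda$ onto
$\{h\in\mathcal B_{\lambda+\Lambda}\otimes F\,;\,h\wedge\phi=0\}$. If $\Lambda$
is orthogonal to $\Xi$ and $f\in\mathcal B_\nu$, then $f\in\mathcal B_{\Xi,\mu}$
if and only if $f\phi\in\mathcal B_{\Xi,\mu+\Lambda}\otimes F$.

{\rm ii)} $\ang{gv^*}{\mathcal P_{\lambda+\Lambda}(f\phi)(g)}
=\mathcal P_\lambda f(g)$ for $f\in\mathcal B_\lambda$.
\end{lem}
\begin{proof}
Since $\phi$ has no zero, there is a real analytic $\phi':G\to F^*$ with
$\ang{\phi'}\phi=1$. If $h\wedge\phi=0$, then $h=f\phi$ for a unique
hyperfunction $f$, namely $f=\ang{\phi'}h$. Now i) follows from
$\phi(gman)=a^\Lambda\phi(g)$ and from the fact that $G_\alpha$ fixes $v$ when
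$\Lambda_\alpha=0$. The identity $\ang{gv^*}{gkv}=1$ gives ii).
\end{proof}

An element $S=\sum S_i\otimes x_i$ of $U(\mathfrak g)\otimes F$ acts on functions
by
\[
 (Su)(g)=\sum(S_iu)(g)\,gx_i .
\]
If the $x_i$ form a basis, $Su=0$ means that all the components $S_i$ kill $u$.
We make $U(\mathfrak g)\otimes F$ a $U(\mathfrak g)$-module by
$X\cdot(D\otimes x)=XD\otimes x+D\otimes Xx$ for $X\in\mathfrak g$. The Leibniz
rule then reads
\begin{equation}\label{eq:leibniz}
 D(Su)=(D\cdot S)u\qquad(D\in U(\mathfrak g)).
\end{equation}
In particular, for $D\in U(\mathfrak g)^K$ the operator $u\mapsto D(u\Phi)$ is
given by the $K$-invariant element $D\cdot(1\otimes v_K)$. Let $\hgt\Lambda$ be
the sum of the coefficients of $\Lambda$ with respect to $\Psi$.

\begin{lem}\label{lem:order}
Every $K$-invariant element of $U(\mathfrak g)\otimes F$ is congruent modulo
$J_\lambda\otimes F$ to a $K$-invariant element of order at most $\hgt\Lambda$.
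\end{lem}
\begin{proof}
By \eqref{eq:KR} it suffices to bound the degree $d>0$ of a non-zero homogeneous
harmonic $K$-equivariant map $h:\mathfrak p_{\mathbb C}\to F$. Choose a nilpotent
$X$ with $h(X)\ne0$. By \cite{KR} it lies in an $\mathfrak{sl}_2$-triple
$(H,X,Y)$ with $H\in\mathfrak k_{\mathbb C}$ and $Y\in\mathfrak p_{\mathbb C}$.
Equivariance gives $Hh(X)=2d\,h(X)$. The element $H$ is conjugate in
$\mathfrak g_{\mathbb C}$ to $X+Y$, and hence to a dominant
$H'\in\mathfrak a$. The labels of a weighted Dynkin diagram are at most $2$, so
$\alpha(H')\le2$ for $\alpha\in\Psi$. Thus $2d\le\Lambda(H')\le2\hgt\Lambda$.
\end{proof}

\section{Construction of the differential equations}
\subsection{Shift operators}
Let $Q$ be the root lattice of $R$. For a dominant integral weight $\Lambda$ of
$R$, let $\Omega$ be the intersection of $\Lambda+Q$ with the convex hull of
$W\Lambda$, and put
\[
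 d_\Lambda(\lambda)=\prod_{\beta\in R^+}(\lambda_\beta)_{\Lambda_\beta}.
\]
The next lemma and its proof are valid for any reduced root system in place of
$R$.

\begin{lem}\label{lem:interp}
There is a polynomial $p_\Lambda(\lambda,\xi)$ on
$\mathfrak a_{\mathbb C}^*\times\mathfrak a_{\mathbb C}^*$, $W$-invariant in
$\xi$, such that
\begin{equation}\label{eq:interp}
 p_\Lambda(\lambda,\lambda+\Lambda)=d_\Lambda(\lambda),\qquad
 p_\Lambda(\lambda,\lambda+\eta)=0\quad(\eta\in\Omega\setminus\{\Lambda\}).
\end{equation}
\end{lem}

For $\Lambda\in L^+$ we fix any such polynomial and define
$\Pi^\Lambda_\lambda\in\mathbb D$ by
$\gamma(\Pi_\lambda^\Lambda)=p_\Lambda(\lambda,\cdot\,)$. Note that
$\Lambda_\beta\in\mathbb N$ for $\beta\in R^+$, and that $\Lambda_\beta$ is even
when $\Gamma_\beta$ has two factors. Hence each quotient
$\Gamma_\beta(\lambda_\beta+\Lambda_\beta)/\Gamma_\beta(\lambda_\beta)$ is a
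polynomial. Their product $b_\Lambda$ satisfies
\begin{equation}\label{eq:b}
 e(\lambda)=b_\Lambda(\lambda)\,e(\lambda+\Lambda).
\end{equation}

\begin{thm}\label{thm:shift}
Let $\Lambda\in L^+$. There is a constant $C_\Lambda\ne0$ such that
\begin{equation}\label{eq:shift}
 \Pi_\lambda^\Lambda\bigl((\mathcal P_\lambda f)\,\Phi\bigr)
 =C_\Lambda b_\Lambda(\lambda)\,\mathcal P_{\lambda+\Lambda}(f\phi)
\end{equation}
for all $\lambda\in\mathfrak a_{\mathbb C}^*$ and $f\in\mathcal B_\lambda$. In
particular, $\mathcal P_\lambda$ is injective if $e(\lambda)\ne0$.
\end{thm}

Before the proofs we recall the equivariant Schubert classes of a flag variety,
written in the Borel presentation (cf.~\cite{KK}). Let $R'$ be a root system in
$\mathfrak a^*$, not necessarily spanning, with positive system $R'_+$ and Weyl
group $W'$. Let $\xi^0\in\mathfrak a_{\mathbb C}^*$ satisfy
$\xi^0_\beta\in\mathbb R$ for $\beta\in R'$. The Bruhat order on $W'\xi^0$ is
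generated by the relations $\xi<s_\beta\xi$ for $\beta\in R'_+$ with
$\xi_\beta>0$. Then there is a polynomial $\sigma(y,z)$, invariant in $z$ under
the stabilizer of $\xi^0$ in $W'$, such that
\begin{equation}\label{eq:schubert}
 \sigma(y,y)=\prod_{\beta\in R'_+,\ \xi^0_\beta<0}y_\beta,\qquad
 \sigma(y,w^{-1}y)=0\quad(w\in W',\ w\xi^0\not\ge\xi^0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let $\mathcal O$ be the ring of polynomials in $\lambda$. As $p$ runs over the
polynomials that are $W$-invariant in $\xi$, the vectors
$(p(\lambda,\lambda+\eta))_{\eta\in\Omega}$ form an $\mathcal O$-submodule of
$\mathcal O^\Omega$. By Krull's intersection theorem it suffices to solve
\eqref{eq:interp} modulo $\mathfrak m^n$, for every $n$ and for the maximal ideal
$\mathfrak m$ of every point $\lambda^0$.

Put $\xi^0=\lambda^0+\Lambda$, $y=\lambda-\lambda^0$ and
$R'=\{\beta\in R\,;\,\lambda^0_\beta\in\mathbb Z\}$. The Weyl group of $R'$ is
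$W'=\{w\in W\,;\,w\lambda^0-\lambda^0\in Q\}$ by \cite[Theorem~3.4]{Hu}. Hence
$w\in W'$ whenever $w\xi^0\in\lambda^0+\Omega$. In particular $W'$ contains the
stabilizer $W_0$ of $\xi^0$ in $W$. Put $\zeta=\lambda^0-\varepsilon\rho$ with
small $\varepsilon>0$, let $R'_+=\{\beta\in R'\,;\,\zeta_\beta>0\}$, and take
$\sigma$ as in \eqref{eq:schubert}.

The roots in the product \eqref{eq:schubert} are the negatives of those
$\beta\in R^+\cap R'$ with $\lambda^0_\beta\le0<\lambda^0_\beta+\Lambda_\beta$.
These are exactly the $\beta$ for which $(\lambda_\beta)_{\Lambda_\beta}$
vanishes at $\lambda^0$, and its vanishing factor is $y_\beta$. Thus
$\sigma(y,y)$ divides $d_\Lambda(\lambda)$.

Next let $\eta\in\Omega\setminus\{\Lambda\}$ and suppose that
$\lambda^0+\eta=w\xi^0$. For $\xi\in W'\xi^0$ the vector $\xi-\zeta$ is real, and
\[
 |s_\beta\xi-\zeta|^2-|\xi-\zeta|^2=2\xi_\beta\ang\zeta\beta
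 \qquad(\beta\in R').
\]
So $|\xi-\zeta|$ increases strictly along the Bruhat order. On the other hand,
$\Lambda$ and $\rho$ are dominant and $\eta$ is in the convex hull of $W\Lambda$,
so
\[
 |w\xi^0-\zeta|=|\eta+\varepsilon\rho|\le|\Lambda+\varepsilon\rho|=|\xi^0-\zeta|.
\]
Therefore $w\xi^0\not\ge\xi^0$ and $\sigma(y,w^{-1}y)=0$.

Write $\sigma(y,z)=\sum h_i(y)q_i(z)$ with $W_0$-invariant $q_i$. By the Chinese
remainder theorem and averaging, there are $W$-invariant polynomials
$\tilde q_i$ with the following two properties: $\tilde q_i(\xi^0+z)-q_i(z)$
vanishes to order $n$ at $z=0$, and $\tilde q_i$ vanishes to order $n$ at the
points of $\lambda^0+\Omega$ outside $W\xi^0$. Put
$p(\lambda,\xi)=\sum h_i(y)\tilde q_i(\xi)$. Modulo $\mathfrak m^n$,
\[
 p(\lambda,\lambda+\eta)\equiv
 \begin{cases}
  \sigma(y,w^{-1}y)&\text{if }\lambda^0+\eta=w\xi^0,\\
  0&\text{if }\lambda^0+\eta\notin W\xi^0.
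 \end{cases}
\]
The product of $p$ and the polynomial $d_\Lambda(\lambda)/\sigma(y,y)$ solves
\eqref{eq:interp} modulo $\mathfrak m^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
For $x\in F$ define an $F$-valued function on $G$ by
\[
 E_x(nak)=a^{\lambda+\rho}\chi(k)^{-1}\,na\,x .
\]
Then $E_{v_K}=\psi_\lambda\Phi$ and $E_v=\psi_{\lambda+\Lambda}v$. Modulo
$\sum_{X\in\mathfrak k}U(\mathfrak g)(X+\chi(X))$, each $D\in\mathbb D$ has a
unique representative $D'\in U(\mathfrak n+\mathfrak a)$. Let $T_\lambda(D)$ be
the action of $D'$ in the representation $na\mapsto a^{\lambda+\rho}\,na$ of $NA$
on $F$. Restriction to $NA$ shows that
\[
 DE_x=E_{T_\lambda(D)x}.
\]
So $T_\lambda$ is a representation of $\mathbb D$ on $F$, polynomial in
$\lambda$. If $x$ has $\mathfrak a$-weight $\eta$, then $T_\lambda(D)x$ equals
$\gamma(D)(\lambda+\eta)x$ plus terms of higher weight.

We claim that the sum $F'$ of the weight spaces with weights in $\Omega$
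contains $v_K$ and is stable under $T_\lambda$. Let $H\in\mathfrak a$ satisfy
$\Sigma(H)\subset\mathbb Z$. The automorphism $\iota=\exp(\pi\sqrt{-1}\ad H)$
equals its inverse, so it commutes with the Cartan involution and preserves
$\mathfrak k_{\mathbb C}$. Hence $\exp(\pi\sqrt{-1}H)$ preserves $\mathbb Cv_K$.
As $H$ is arbitrary, the weights of $v_K$ lie in
$\Lambda+2\mathbb Z\Sigma\subset\Lambda+Q$. It remains to see that the weights of
$D'$ lie in $Q$. In case (I), $\iota$ acts on $\mathbb D$ and preserves $\gamma$.
So it fixes $D'$, whose weights therefore lie in $2\mathbb Z\Sigma=Q$. In case
(II), take for $H$ the coroot of $2e_i$. Then $\iota\in\Ad(M)$, so again $\iota$
fixes $D'$, and the weights lie in $\sum2\mathbb Ze_i=Q$. This proves the claim.

Suppose now that all $\operatorname{Re}\lambda_\alpha$ $(\alpha\in\Sigma^+)$ are
large and that the points $\lambda+\eta$ $(\eta\in\Omega)$ lie in distinct
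$W$-orbits. By the triangular form of $T_\lambda$, $F'$ is the direct sum of
joint eigenspaces with characters $D\mapsto\gamma(D)(\lambda+\eta)$. The one for
$\eta=\Lambda$ is $\mathbb Cv$. Write accordingly $v_K=\sum x_\eta$ with
$x_\Lambda=\kappa v$. By \eqref{eq:interp},
\[
 T_\lambda(\Pi_\lambda^\Lambda)v_K=d_\Lambda(\lambda)\kappa\,v .
\]
To find $\kappa$, apply the operation
$E\mapsto\int_K\chi(k)^{-1}\ang{v^*}{E(k^{-1}g)}\,dk$ to
$E_{v_K}=\sum E_{x_\eta}$. The uniqueness of $Z_{\lambda+\eta}$ gives
\[
 Z_\lambda(g)\ang{v^*}{gv_K}
 =\sum_{\eta\in\Omega}\ang{v^*}{x_\eta}Z_{\lambda+\eta}(g).
\]
Put $g=a$, multiply by $a^{\rho-\lambda-\Lambda}$ and use \eqref{eq:limit}. We
get $c_0\,c(\lambda)=\kappa\,c(\lambda+\Lambda)$, where $c_0v\neq0$ is the
component of weight $\Lambda$ of $v_K$. By \eqref{eq:c} and \eqref{eq:b} this
says $d_\Lambda(\lambda)\kappa=C_\Lambda b_\Lambda(\lambda)$ with a constant
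$C_\Lambda\ne0$.

Thus $T_\lambda(\Pi^\Lambda_\lambda)v_K=C_\Lambda b_\Lambda(\lambda)v$ on a
Zariski dense set of $\lambda$, and hence for all $\lambda$. Equivalently,
\[
 \Pi_\lambda^\Lambda(\psi_\lambda\Phi)
 =C_\Lambda b_\Lambda(\lambda)\,\psi_{\lambda+\Lambda}\,v .
\]
Evaluate at $k^{-1}g$, apply $k$ to the values and integrate against $f(k)$. This
gives \eqref{eq:shift}.

If $e(\lambda)\ne0$, then $b_\Lambda(\lambda)\ne0$ for every $\Lambda$. Choosing
$\Lambda$ so that Theorem~\ref{thm:K} applies to $\lambda+\Lambda$, we obtain the
last assertion.
\end{proof}

\begin{rem}\label{rem:r}
{\rm i)} Suppose that a polynomial, $W$-invariant in $\xi$, satisfies
\eqref{eq:interp} with $rd_\Lambda$ in place of $d_\Lambda$, where $r$ is a
polynomial. The same proof gives \eqref{eq:shift} for it, with the extra factor
$r(\lambda)$ on the right.

{\rm ii)} Lemma~\ref{lem:interp} was suggested by the description of the
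equivariant cohomology of the affine Grassmannian in \cite{BF}, where
$p_\Lambda$ plays the role of a Schubert class.
\end{rem}

\subsection{Arbitrary parameters}
Fix $\Xi$ and $\mu$. For $D\in U(\mathfrak g)$ put
\[
 \hat D(k)=\gamma\bigl(\Ad(k^{-1})D\bigr)\bigl(\mu-\rho(\Xi)\bigr)
 \qquad(k\in K).
\]
The function $\psi_{\mu-\rho(\Xi)}$ is invariant under conjugation by $K_\Xi$.
So $D\mapsto\hat D$ is a $K$-homomorphism into the space $\mathcal C$ of
$K$-finite functions on $K/K_\Xi$. Differentiating \eqref{eq:PXi} at the identity
and translating, we have
\begin{equation}\label{eq:hat}
 (D\mathcal P_{\Xi,\mu}f)(g)=\int_Kf(gk)\chi(k)\hat D(k)\,dk .
\end{equation}
Thus $\hat D=0$ if and only if $D$ kills $\Img\mathcal P_{\Xi,\mu}$. For
$S=\sum S_i\otimes x_i$ we put $\hat S=\sum\hat S_ix_i$ and
$\ang{v^*}S=\sum\ang{v^*}{x_i}S_i$. Our main theorem is the following.

\begin{thm}\label{thm:main}
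Let $\mu$ be arbitrary and let $(\Lambda,I)$ be an admissible pair. Consider the
system
\begin{equation}\label{eq:N}
 J_{\nu+\Lambda}\mathbf u=0,\qquad I\mathbf u=0,\qquad
 \Pi^\Lambda_{\nu+\Lambda}(\mathbf u\wedge\Phi)=0
\end{equation}
for $\mathbf u\in C^\infty(G)\otimes F$.

{\rm i)} The map $f\mapsto\mathcal P_{\nu+\Lambda}(f\phi)$ is a bijection of
$\mathcal B_{\Xi,\mu}$ onto the space of solutions of \eqref{eq:N}. The image of
$\mathcal P_{\Xi,\mu}$ consists of the functions $\ang{gv^*}{\mathbf u(g)}$, where
$\mathbf u$ is a solution.

{\rm ii)} $\mathcal P_{\Xi,\mu}$ is injective if and only if there is a
$K$-invariant $S\in U(\mathfrak g)\otimes F$ of order at most $\hgt\Lambda$ that
satisfies the linear equations
\begin{equation}\label{eq:S}
 \hat S(1)=v,\qquad\ang{v^*}S=1 .
\end{equation}

{\rm iii)} If $\mathcal P_{\Xi,\mu}$ is injective, then for any such $S$
\[
 \Img\mathcal P_{\Xi,\mu}
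 =\{u\in C^\infty(G)\,;\,\mathbf u=Su\text{ satisfies \eqref{eq:N}}\}.
\]
These conditions amount to finitely many equations $Du=0$ with
$D\in U(\mathfrak g)$.
\end{thm}
\begin{proof}
i) By Theorem~\ref{thm:OS} at $\mu+\Lambda$, the first two equations hold if and
only if $\mathbf u=\mathcal P_{\nu+\Lambda}h$ with
$h\in\mathcal B_{\Xi,\mu+\Lambda}\otimes F$, and $h$ is unique. Applying
Theorem~\ref{thm:shift} to the components of $h$, we have
\[
 \Pi^\Lambda_{\nu+\Lambda}(\mathbf u\wedge\Phi)
 =C_\Lambda b_\Lambda(\nu+\Lambda)\,\mathcal P_{\nu+2\Lambda}(h\wedge\phi).
\]
Since $e(\nu+\Lambda)\ne0$, \eqref{eq:b} shows that $b_\Lambda(\nu+\Lambda)\ne0$
and $e(\nu+2\Lambda)\ne0$. So $\mathcal P_{\nu+2\Lambda}$ is injective, and the
third equation is equivalent to $h\wedge\phi=0$. Now Lemma~\ref{lem:phi} gives
both assertions.

ii) For $K$-invariant $S$ we have $\hat S(k)=k\hat S(1)$. So if $S$ satisfies
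\eqref{eq:S}, then \eqref{eq:hat} gives
\begin{equation}\label{eq:SP}
 S\mathcal P_{\Xi,\mu}f=\mathcal P_{\nu+\Lambda}(f\phi)
 \qquad(f\in\mathcal B_{\Xi,\mu}),
\end{equation}
and $\mathcal P_{\Xi,\mu}$ is injective by i).

Conversely, let $\mathcal P_{\Xi,\mu}$ be injective. Then $D\mapsto\hat D$ maps
onto $\mathcal C$. Otherwise there would be a $K$-finite $f\ne0$ for which
\eqref{eq:hat} vanishes at $g=1$ for all $D$, and the analytic function
$\mathcal P_{\Xi,\mu}f$ would be zero. Since $K_\Xi$ fixes $v$, we can therefore
find $S$ with $\hat S(k)=kv$. After averaging over $K$ we may assume that $S$ is
$K$-invariant. As $\hat D=0$ for $D\in J_\nu$, Lemma~\ref{lem:order} allows us to
assume that its order is at most $\hgt\Lambda$. Write $S=S_0\otimes v_K+S'$ with
$S'\in U(\mathfrak g)\otimes\ker v^*$. Then $\hat S_0(k)=\ang{v^*}{kv}=1$, so
$1\otimes v_K+S'$ has all the required properties.

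iii) By \eqref{eq:SP} and i), every element of the image satisfies the
conditions. Conversely, $\ang{v^*}S=1$ means that $u(g)=\ang{gv^*}{Su(g)}$ for
every $u$. If $Su$ solves \eqref{eq:N}, then $u$ is in the image by i). The last
assertion follows from \eqref{eq:leibniz} for $F$ and $\bigwedge^2F$, since left
ideals of $U(\mathfrak g)$ are finitely generated.
\end{proof}

\begin{cor}\label{cor:bij}
In both cases {\rm(I)} and {\rm(II)}, $\mathcal P_\lambda$ is bijective if
$e(\lambda)\ne0$.
\end{cor}
\begin{proof}
It is injective by Theorem~\ref{thm:shift}. Its image is closed in $C^\infty(G)$
by Theorem~\ref{thm:main}~iii) with $\Xi=\emptyset$. By \eqref{eq:KR}, an element
$u\in\mathcal E_\lambda$ is determined by the linear form
$h\mapsto(\sm(h)u)(1)$ on $\mathcal H$. So no $K$-type occurs more often in
$\mathcal E_\lambda$ than in $\mathcal B_\lambda$. Hence the image contains the
$K$-finite vectors, which are dense.
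\end{proof}

The next proposition shows that the order of the equations can be bounded
independently of $\mu$, and that injectivity is the exact condition for a
polynomial family of equations to characterize the image.

\begin{prop}\label{prop:family}
Consider finite sets of operators $D_j(\mu)\in U(\mathfrak g)$ that are
polynomial in $\mu$ and kill $\Img\mathcal P_{\Xi,\mu}$ for all $\mu$. Let
$\mathcal S_\mu$ be their joint kernel in $\mathcal E_\nu$.

{\rm i)} There is such a set with $\mathcal S_\mu=\Img\mathcal P_{\Xi,\mu}$ at
every $\mu$ where $\mathcal P_{\Xi,\mu}$ is injective.

{\rm ii)} For any such set and any $\mu$, each $K$-type occurs in
$\mathcal S_\mu$ at least as often as in $\mathcal B_{\Xi,\mu}$. Hence
$\mathcal S_\mu\ne\Img\mathcal P_{\Xi,\mu}$ if $\mathcal P_{\Xi,\mu}$ is not
injective.
\end{prop}
\begin{proof}
i) Let $\mathcal O$ be the ring of polynomials in $\mu$. The map $D\mapsto\hat D$
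defines an $\mathcal O$-linear $K$-homomorphism
$\mathcal O\otimes U(\mathfrak g)\to\mathcal O\otimes\mathcal C$. By
\eqref{eq:hat} its kernel is a left ideal of a Noetherian ring. Let the $D_j$ be
generators. Suppose that $\mathcal P_{\Xi,\mu}$ is injective. We saw above that
the specialization of the map at $\mu$ is surjective. By Nakayama's lemma in each
$K$-type, so is its localization at $\mu$. The target is free, so this surjection
splits, and its kernel specializes onto the kernel at $\mu$. Thus the $D_j(\mu)$
generate the annihilator of $\Img\mathcal P_{\Xi,\mu}$. By
Theorem~\ref{thm:main}~iii) the image is the joint kernel of its annihilator.

ii) Let $f_1,\dots,f_m$ be a basis of an isotypic component of $\mathcal C$, and
put $u_i(t)=\mathcal P_{\Xi,\mu+t\Lambda_0}(\chi^{-1}f_i)$. These elements of
$\mathcal S_{\mu+t\Lambda_0}$ are holomorphic in $t$ and are linearly independent
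for large $t>0$. Choose $g_1,\dots,g_m\in G$ with
$\det(u_i(t)(g_j))\not\equiv0$. If $\sum c_iu_i(0)=0$ with $c_l\ne0$, replace
$u_l(t)$ by $t^{-1}\sum c_iu_i(t)$. The new functions are again holomorphic
families of solutions, and the order of the zero of the determinant at $t=0$
drops by one. After finitely many steps the $u_i(0)$ are linearly independent.
\end{proof}

\subsection{Hua type operators}
When $e(\nu)\ne0$, the shift operator takes the place of $S$ and the last
equation of \eqref{eq:N} is not needed. In case (I) this assumption is exactly
the bijectivity of $\mathcal P_\nu$. For $\alpha\in\Psi$ with $m_{2\alpha}=0$, let
$\omega(\alpha)\in L^+$ be the weight that is orthogonal to
$\Psi\setminus\{\alpha\}$ and satisfies $\omega(\alpha)_\alpha=2$.

\begin{thm}\label{thm:hua}
Suppose that $e(\nu)\ne0$, and let $u\in\mathcal E_\nu$.

{\rm i)} Let $(\Lambda,I)$ be an admissible pair. Then
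$u\in\Img\mathcal P_{\Xi,\mu}$ if and only if
\[
 D\,\Pi_\nu^\Lambda(u\Phi_\Lambda)=0\qquad(D\in I).
\]

{\rm ii)} Suppose that $m_{2\alpha}=0$ for all $\alpha\in\Xi$. Then
$u\in\Img\mathcal P_{\Xi,\mu}$ if and only if
\begin{equation}\label{eq:hua}
 \Pi^{\omega(\alpha)}_{s_\alpha\nu}\bigl(u\Phi_{\omega(\alpha)}\bigr)=0
 \qquad(\alpha\in\Xi).
\end{equation}
Modulo $J_\nu$, the equation for $\alpha$ has order at most $\hgt\omega(\alpha)$.
\end{thm}

The extra assumption in ii) always holds if $\Sigma$ is reduced, and it always
holds in case (II).

\begin{proof}
By Corollary~\ref{cor:bij}, $u=\mathcal P_\nu f$ for a unique $f\in\mathcal B_\nu$.

i) By Theorem~\ref{thm:shift}, $\Pi_\nu^\Lambda(u\Phi)$ is a non-zero multiple of
$\mathcal P_{\nu+\Lambda}(f\phi)$. By Theorem~\ref{thm:OS} it is killed by $I$ if
and only if $f\phi\in\mathcal B_{\Xi,\mu+\Lambda}\otimes F$. Now apply
Lemma~\ref{lem:phi}~i).

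ii) The bound on the order is Lemma~\ref{lem:order}. Fix $\alpha\in\Xi$ and put
$m=m_\alpha$ and $\omega=\omega(\alpha)$, so that $\nu_\alpha=\rho_\alpha=m$. We
show that the equation for $\alpha$ holds if and only if $f|_K$ is right
$K_\alpha$-invariant. Each of these conditions holds for $f$ exactly when it holds
for all its $K$-isotypic components, so we may assume that $f$ is $K$-finite. We
keep $f|_K$ fixed and regard $f$ as an element of every $\mathcal B_\lambda$.

The space $G_\alpha/K_\alpha$ is the real hyperbolic space of dimension $m+1$,
with boundary $K_\alpha/(K_\alpha\cap M)=S^m$. Write $f$ as a finite sum
$\sum_{j\ge0}f_j$, where for each $k\in K$ the function
$K_\alpha\ni k'\mapsto f_j(kk')$ is a spherical harmonic of degree $j$. As $M$
normalizes $K_\alpha$, each $f_j$ transforms under $M$ in the same way as $f$. Put
$s=\frac12(m+\lambda_\alpha)$. The reflection $s_\alpha$ replaces $s$ by $m-s$. We
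claim that for generic $\lambda$
\begin{equation}\label{eq:reflect}
 \mathcal P_\lambda f_j=\frac{(s)_j}{(m-s)_j}\,\mathcal P_{s_\alpha\lambda}f_j .
\end{equation}
Indeed, we have
\[
 \mathcal P_\lambda f_j(g)
 =\int_K\int_{K_\alpha}f_j(kk')\psi_\lambda(k'^{-1}k^{-1}g)\,dk'\,dk .
\]
Write $k^{-1}g=nag_1k_1$ according to
$G=N_{\{\alpha\}}A_{\{\alpha\}}G_\alpha K$. The kernel becomes
$a^{\lambda+\rho}\chi(k_1)^{-1}\psi_\lambda(k'^{-1}g_1)$, and
$a^\lambda=a^{s_\alpha\lambda}$. If $z$ is the point $g_1K_\alpha$ of the unit
ball, the remaining integral over $K_\alpha$ is the classical one
\begin{multline*}
 \int_{S^m}\Bigl(\frac{1-|z|^2}{|z-b|^2}\Bigr)^{s}Y(b)\,db\\
 =\frac{(s)_j}{(\frac{m+1}2)_j}\,(1-|z|^2)^s\,
 {}_2F_1\bigl(s+j,\,s+\tfrac{1-m}2;\,j+\tfrac{m+1}2;\,|z|^2\bigr)\,Y(z),
\end{multline*}
where $Y$ is a homogeneous harmonic polynomial of degree $j$. By Euler's
transformation, the right hand side divided by $(s)_j$ is invariant under
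$s\mapsto m-s$. This proves \eqref{eq:reflect}.

Let $e'$ and $b'$ be the products defining $e$ and $b_\omega$ with the factor for
$\beta=2\alpha$ left out. Then
\[
 e(\lambda)=\frac{e'(\lambda)}{\Gamma(s)},\qquad
 b_\omega(\lambda)=s\,b'(\lambda),\qquad
 e'(\lambda)=b'(\lambda)e'(\lambda+\omega).
\]
Since $s_\alpha$ permutes $R^+\setminus\{2\alpha\}$, we have
$e'(s_\alpha\nu)=e'(\nu)\ne0$. The value of $s$ at $s_\alpha\nu+\omega$ is $1$.
Therefore
\begin{equation}\label{eq:nonzero}
 b'(s_\alpha\nu)\ne0,\qquad e(s_\alpha\nu+\omega)\ne0 .
\end{equation}
By \eqref{eq:reflect} and Theorem~\ref{thm:shift} at $s_\alpha\lambda$,
\[
 \Pi^\omega_{s_\alpha\lambda}\bigl((\mathcal P_\lambda f)\Phi\bigr)
 =C_\omega b'(s_\alpha\lambda)\sum_{j\ge0}\frac{(m-s)(s)_j}{(m-s)_j}\,
 \mathcal P_{s_\alpha\lambda+\omega}(f_j\phi).
\]
Letting $\lambda\to\nu$, so that $s\to m$, we obtain
\[
 \Pi^\omega_{s_\alpha\nu}(u\Phi)
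 =C_\omega b'(s_\alpha\nu)\,\mathcal P_{s_\alpha\nu+\omega}
 \Bigl(\sum_{j\ge1}\frac{(m)_j}{(j-1)!}\,f_j\phi\Bigr).
\]
By \eqref{eq:nonzero} the constant is not zero and the transform on the right is
injective. So the left hand side vanishes if and only if $f=f_0$.
\end{proof}

\subsection{Two sided ideals}
For split groups the shift operator can be taken in the center of
$U(\mathfrak g)$ in such a way that the resulting equations lie in a two sided
ideal.

\begin{thm}\label{thm:split}
Suppose that $\mathfrak g$ is split and $e(\nu)\ne0$. Then
\[
 \Img\mathcal P_{\Xi,\mu}=\{u\in\mathcal E_\nu\,;\,\Ann_\Xi(\mu)\,u=0\}.
\]
\end{thm}
\begin{proof}
Only the inclusion $\supset$ needs a proof. Take an admissible pair $(\Lambda,I)$.
Apply Lemma~\ref{lem:interp} to the root system $\Sigma$ instead of $R$. We get a
polynomial $\tilde p$ such that $\tilde p(\lambda,\lambda+\eta)=0$ for all weights
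$\eta\ne\Lambda$ of $F$, which include all points of $\Omega\setminus\{\Lambda\}$.
By the identity $(t)_{2n}=4^n(\frac t2)_n(\frac{t+1}2)_n$,
\[
 \tilde p(\lambda,\lambda+\Lambda)
 =\prod_{\alpha\in\Sigma^+}(\lambda_\alpha)_{\Lambda_\alpha}
 =r(\lambda)d_\Lambda(\lambda),\qquad
 r(\lambda)=\prod_{\alpha\in\Sigma^+,\ 2\alpha\in R}
 2^{\Lambda_\alpha}\bigl(\tfrac{\lambda_\alpha+1}2\bigr)_{\Lambda_\alpha/2}.
\]
All multiplicities are one, so $r$ divides $b_\Lambda$ and hence $r(\nu)\ne0$. On
the center of $U(\mathfrak g)$ the map $\gamma$ is the Harish-Chandra isomorphism.
Let $z_\lambda$ be the central element with
$\gamma(z_\lambda)=\tilde p(\lambda,\cdot\,)$. By Remark~\ref{rem:r}~i) and
Corollary~\ref{cor:bij},
\begin{equation}\label{eq:z}
 z_\nu(u\Phi)=r(\nu)\,\Pi^\Lambda_\nu(u\Phi)\qquad(u\in\mathcal E_\nu).
\end{equation}

Let $V(\lambda)$ be the Verma module with highest weight $\lambda-\rho$ and
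generator $1_\lambda$, and let $\bar{\mathfrak n}$ be opposite to $\mathfrak n$.
The module $V(\lambda)\otimes F$ is free over $U(\bar{\mathfrak n})$ on
$1_\lambda\otimes F$. For $x\in F$ the coordinates of
$z_\lambda(1_\lambda\otimes x)$ in this free module are polynomial in $\lambda$.
For generic $\lambda$ the module is a direct sum of the $V(\lambda+\eta)$, with
$\eta$ running over the weights of $F$, and $z_\lambda$ kills the summands with
$\eta\ne\Lambda$. Hence
$z_\lambda(1_\lambda\otimes x)\in U(\bar{\mathfrak n})(1_\lambda\otimes v)$ for
generic $\lambda$, and so for all $\lambda$. Write
$z_\nu(1_\nu\otimes x)=D_x(1_\nu\otimes v)$.

Let $f\in\mathcal B_{\Xi,\mu}$ and $D\in I$. The map $S\mapsto Sf$ factors through
$V(\nu)\otimes F$. So \eqref{eq:leibniz} gives
\[
 \bigl(Dz_\nu\cdot(1\otimes x)\bigr)f=DD_x(f\phi)=0,
\]
because $DD_x\in I\subset J_\Xi(\mu+\Lambda)$. Thus the components of the elements
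$Dz_\nu\cdot(1\otimes x)$, for $D\in I$ and $x\in F$, lie in $J_\Xi(\mu)$. They
span an $\Ad(G)$-stable subspace, which generates a two sided ideal inside
$J_\Xi(\mu)$. Hence they lie in $\Ann_\Xi(\mu)$.

Now let $u\in\mathcal E_\nu$ be killed by $\Ann_\Xi(\mu)$. Taking $x=v_K$, we find
that $Dz_\nu(u\Phi)=0$ for all $D\in I$. By \eqref{eq:z} and
Theorem~\ref{thm:hua}~i), $u$ is in the image.
\end{proof}

\section{Examples}
In this section $\chi$ is trivial. We write down $p_\Lambda$ in two cases, and we
show that each assumption of Theorem~\ref{thm:OS} excludes parameters that are
covered in \S3.

\subsection{$SU(2,2)$}
Here $K=S(U(2)\times U(2))$, and we take for $\mathfrak a$ the matrices
$\left(\begin{smallmatrix}0&H\\H&0\end{smallmatrix}\right)$ with $H$ real and
diagonal. The positive roots are $e_1\pm e_2$ with multiplicity two and
$2e_1,2e_2$ with multiplicity one.

\begin{thm}\label{thm:su22}
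Let $\Xi=\{2e_2\}$ and $\mu=e_1$, so that $\nu=e_1+e_2$. Then $\mathcal P_\nu$ is
bijective, but no two sided ideal $I$ satisfies
$\Img\mathcal P_{\Xi,\mu}=\{u\in\mathcal E_\nu\,;\,Iu=0\}$.
\end{thm}
\begin{proof}
Since $\nu$ is dominant, $e(\nu)\ne0$ and $\mathcal P_\nu$ is bijective. Every two
sided ideal that kills the image is therefore contained in $\Ann_\Xi(\mu)$. It
suffices to find $u\in\mathcal E_\nu$ outside the image with $\Ann_\Xi(\mu)u=0$.

Let $\mathbb E=(E_{ij})$ be the matrix of standard generators of
$\mathfrak{gl}_4$, taken modulo the trace. Put $\Xi'=\{e_1-e_2\}$ and
$\mu_t=t(e_1+e_2)$. The parabolic subalgebras for $\Xi$ and $\Xi'$ have blocks of
sizes $(1,2,1)$ and $(2,2)$. In the conventions of \cite[\S3.2]{OS}, the
characters attached to $\mu$ and $\mu_t$ are $(1,0,-1)$ and
$(1-\frac t2,\frac t2-1)$. The minimal polynomials given there are
\[
 q(x)=(x-1)^2(x-2),\qquad q_t(x)=(x-1)^2-\tfrac{t^2}4 .
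\]
So the entries of $q(\mathbb E)$ lie in $\Ann_\Xi(\mu)$, and those of
$q_t(\mathbb E)$ lie in $\Ann_{\Xi'}(\mu_t)$.

Let $I_1\subset\Ann_\Xi(\mu)$ be the left ideal generated by the entries of
$q(\mathbb E)$ and the central elements of $\Ann_\Xi(\mu)$. We claim that
$I_1=\Ann_\Xi(\mu)$. The ideal $\gr\Ann_\Xi(\mu)$ is invariant and is contained in
$\gr J_\Xi(\mu)$, so it vanishes on all conjugates of the complexified Lie algebra
of $N_\Xi$. These fill the variety $\{X\in\mathfrak{sl}_4\,;\,X^3=0\}$. By
\cite{Br,W}, the ideal of this variety is generated by the entries of $X^3$ and
the invariants without constant term. All of these lie in $\gr I_1$, which proves
the claim.

Consider the character $\delta(k_1,k_2)=\det k_1/\det k_2$ of $K$. It is trivial
on $K_{\Xi'}$, where $k_1=k_2$. It is not trivial on $K_\Xi$, which contains
$(\operatorname{diag}(1,z),\operatorname{diag}(1,z^{-1}))$ for $|z|=1$. Hence
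$\delta$ occurs in $\mathcal B_{\Xi',\mu_t}$ but not in
$\Img\mathcal P_{\Xi,\mu}$. Apply Proposition~\ref{prop:family}~ii) to $\Xi'$ and
the entries of $q_t(\mathbb E)$, at $t=0$. It gives a function $u\ne0$ of type
$\delta$ in $\mathcal E_{e_1-e_2}=\mathcal E_\nu$ that is killed by the entries of
$q_0(\mathbb E)$. Since $q(\mathbb E)=(\mathbb E-2)q_0(\mathbb E)$, and since the
center of $U(\mathfrak g)$ acts on $\mathcal E_\nu$ by scalars, we have $I_1u=0$.
\end{proof}

Theorem~\ref{thm:hua}~ii) supplies the missing equation. We have
$\omega=\omega(2e_2)=2e_1+2e_2$ and $\Omega=\{\pm2e_1\pm2e_2,\,0\}$, and $F$ is the
traceless symmetric square of the six dimensional representation. Write
$\lambda=\lambda_1e_1+\lambda_2e_2$ and $\xi=\xi_1e_1+\xi_2e_2$, and put
$x_\pm=\frac14(\lambda_1\pm\lambda_2)$ and $z_\pm=\frac14(\xi_1\pm\xi_2)$. Then
$d_\omega=2x_+(2x_++1)(x_+^2-x_-^2)$, and substitution shows that
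\[
 p_\omega=-\tfrac12(x_+^2-z_+^2)(x_+^2-z_-^2)
 \bigl(z_+^2+z_-^2-(x_+-1)^2-x_-^2\bigr)
\]
satisfies \eqref{eq:interp}. At $\lambda=s_{2e_2}\nu=e_1-e_2$ we have $x_+=0$ and
$x_-=\frac12$. So the image in Theorem~\ref{thm:su22} is
$\{u\in\mathcal E_\nu\,;\,D(u\Phi_\omega)=0\}$, where $D\in\mathbb D$ is given by
\[
 \gamma(D)(\xi)=(\xi_1^2-\xi_2^2)^2(\xi_1^2+\xi_2^2-10).
\]

\subsection{$SL(n,\mathbb R)$}
Let $\Psi=\{e_k-e_{k+1}\,;\,1\le k<n\}$. Write $\lambda=\sum2x_ie_i$ and
$\xi=\sum2z_ie_i$ with $\sum x_i=\sum z_i=0$. For
$\omega=\omega(e_k-e_{k+1})=2(e_1+\dots+e_k)$ we have $\Omega=W\omega$. There is a
unique formal series $h(t)=t^k+h_1t^{k-1}+h_2t^{k-2}+\cdots$ with
\[
 h(t-1)=h(t)\prod_{i=1}^n\frac{t-z_i-\frac kn}{t-x_i}.
\]
Indeed, the coefficient of $t^{k-j-1}$ in this equation expresses $jh_j$ by the
preceding coefficients. The $h_j$ are thus polynomials in $x$ and $z$, symmetric
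in $z$. At $\xi=\lambda+\sum_{i\in B}2e_i$ with $\#B=k$, uniqueness gives
$h(t)=\prod_{i\in B}(t-x_i)$. Hence, if $h_+$ is the polynomial part of $h$, then
\[
 p_\omega(\lambda,\xi)=\prod_{j=k+1}^n(-1)^kh_+(x_j)
\]
satisfies \eqref{eq:interp}. This gives the system \eqref{eq:hua} for every
boundary of every group with $\Sigma$ of type $A_{n-1}$.

Finally let $G=SL(n,\mathbb R)$ with $n\ge3$, $\Xi=\Psi\setminus\{e_1-e_2\}$ and
$\mu=(2s-\frac n2)e_1$. The boundary is the real projective space, and for an even
hyperfunction $f$ on the sphere
\[
 \mathcal P_{\Xi,\mu}f(g)=\int_{S^{n-1}}f(b)\ang{Yb}b^{-s}\,db,
 \qquad Y=(g\,{}^tg)^{-1}.
\]
If this vanishes, then by homogeneity the integral vanishes for all positive
definite $Y$. Its derivatives of order $j$ at $Y=1$ are, up to non-zero constants,
$(s)_j$ times the integrals of $f$ against the monomials of degree $2j$. So
$\mathcal P_{\Xi,\mu}$ is injective for $s\notin-\mathbb N$. On the other hand,
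$\nu_{e_1-e_j}=2s-n+j-1$, and $e(\nu)=0$ as soon as one of these numbers equals
$-1$. Thus for $2s=1,2,\dots,n-2$ the transform $\mathcal P_\nu$ is not bijective,
while Theorem~\ref{thm:main}~iii) applies. For even $n\ge4$ these values include
the unitary parameter $\mu=0$.

\begin{thebibliography}{KZ2}
\bibitem[BV]{BV} N.~Berline and M.~Vergne,
 \'Equations de Hua et noyau de Poisson,
 Lecture Notes in Math. {\bf 880}, Springer, 1981, 1--51.
\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg,
 Equivariant Satake category and Kostant--Whittaker reduction,
 Mosc. Math. J. {\bf 8} (2008), 39--72.
\bibitem[Bo]{Bo} A.~Boussejra,
 The Hua operators on homogeneous line bundles over bounded symmetric domains of
 tube type, arXiv:1110.0199.
\bibitem[Br]{Br} B.~Broer,
 Line bundles on the cotangent bundle of the flag variety,
 Invent. Math. {\bf 113} (1993), 1--20.
\bibitem[He]{He} S.~Helgason,
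 {\em Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem[Hua]{Hua} L.~K.~Hua,
 {\em Harmonic Analysis of Functions of Several Complex Variables in the Classical
 Domains}, Amer. Math. Soc., 1963.
\bibitem[Hu]{Hu} J.~E.~Humphreys,
 {\em Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$},
 Amer. Math. Soc., 2008.
\bibitem[J]{J} K.~D.~Johnson,
 Generalized Hua operators and parabolic subgroups,
 Ann. of Math. {\bf 120} (1984), 477--495.
\bibitem[JK]{JK} K.~D.~Johnson and A.~Kor\'anyi,
 The Hua operators on bounded symmetric domains of tube type,
 Ann. of Math. {\bf 111} (1980), 589--608.
\bibitem[K--]{K} M.~Kashiwara, A.~Kowata, K.~Minemura, K.~Okamoto, T.~Oshima and
 M.~Tanaka, Eigenfunctions of invariant differential operators on a symmetric
 space, Ann. of Math. {\bf 107} (1978), 1--39.
\bibitem[KK]{KK} B.~Kostant and S.~Kumar,
 The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$,
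 Adv. Math. {\bf 62} (1986), 187--237.
\bibitem[KR]{KR} B.~Kostant and S.~Rallis,
 Orbits and representations associated with symmetric spaces,
 Amer. J. Math. {\bf 93} (1971), 753--809.
\bibitem[KZ1]{KZ1} K.~Koufany and G.~Zhang,
 Hua operators and Poisson transform for bounded symmetric domains,
 J. Funct. Anal. {\bf 236} (2006), 546--580.
\bibitem[KZ2]{KZ2} K.~Koufany and G.~Zhang,
 Hua operators, Poisson transform and relative discrete series on line bundles
 over bounded symmetric domains, J. Funct. Anal. {\bf 262} (2012), 4140--4159.
\bibitem[OO]{OO} H.~Oda and T.~Oshima,
 Minimal polynomials and annihilators of generalized Verma modules of the scalar
 type, J. Lie Theory {\bf 16} (2006), 155--219.
\bibitem[Ol]{Ol} M.~Olbrich,
 {\em Die Poisson-Transformation f\"ur homogene Vektorb\"undel},
 Dissertation, Humboldt-Universit\"at zu Berlin, 1995.
\bibitem[O]{O} T.~Oshima,
 Annihilators of generalized Verma modules of the scalar type for classical Lie
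 algebras, in {\em Harmonic Analysis, Group Representations, Automorphic Forms and
 Invariant Theory}, World Scientific, 2007, 277--319.
\bibitem[OS]{OS} T.~Oshima and N.~Shimeno,
 Boundary value problems on Riemannian symmetric spaces of the noncompact type,
 arXiv:1011.1314.
\bibitem[S1]{S1} N.~Shimeno,
 Eigenspaces of invariant differential operators on a homogeneous line bundle on a
 Riemannian symmetric space,
 J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 37} (1990), 201--234.
\bibitem[S2]{S2} N.~Shimeno,
 Boundary value problems for the Shilov boundary of a bounded symmetric domain of
 tube type, J. Funct. Anal. {\bf 140} (1996), 124--141.
\bibitem[VW]{VW} D.~A.~Vogan and N.~R.~Wallach,
 Intertwining operators for real reductive groups,
 Adv. Math. {\bf 82} (1990), 203--243.
\bibitem[V]{V} L.~Vretare,
 Elementary spherical functions on symmetric spaces,
 Math. Scand. {\bf 39} (1976), 343--358.
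\bibitem[W]{W} J.~Weyman,
 The equations of conjugacy classes of nilpotent matrices,
 Invent. Math. {\bf 98} (1989), 229--245.
\bibitem[Y]{Y} A.~Yang,
 Poisson transforms on vector bundles,
 Trans. Amer. Math. Soc. {\bf 350} (1998), 857--887.
\end{thebibliography}

\end{document}
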